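\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{The Boltzmann-BGK model with nontrivial collision frequency and large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Boltzmann-BGK model with collision frequency $\nu=\rho^\alpha T^\beta$, three-dimensional velocities, and $d\leq 3$ space variables. For such frequencies, global bounded solutions have been available only under smallness assumptions. We construct them for arbitrarily large data whenever $0<\alpha\leq 1/d$ and $d\alpha\leq 2\beta\leq (d+2)\alpha$, with the exception of one endpoint. Apart from that endpoint, these are all the exponents with $\alpha>0$ for which the equation is subcritical or critical with respect to mass and energy. The solutions are unique, with vacuum allowed, when $3\alpha+2\beta\geq 2$. In particular, the model with $\nu=\rho^{1/3}T^\beta$, $1/2\leq\beta<5/6$, is globally well-posed in $\R^3$ without symmetry or smallness, and solutions with polynomially decaying data scatter. The model with the hard-sphere frequency $\nu=\rho T^{1/2}$ is globally well-posed for large planar data. The proof shows that a weighted $L^p$ norm can grow only where the distribution function is comparable to its Maxwellian on a fixed fraction of a thermal ball. Collisions at such points are counted by a Strichartz estimate for the level sets of the solution.
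\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In the model of Bhatnagar, Gross, and Krook \cite{BGK}, collisions in a monatomic gas are described by relaxation toward local equilibrium, at a rate determined by the state of the gas. We study the initial value problem
\begin{align}\label{BGK}
\partial_t f+\bar v\cdot\nabla_x f=\nu_{\alpha,\beta}(f)(\M(f)-f),\qquad f(0)=f_0.
\end{align}
Here $v\in\R^3$, the position $x$ belongs to $\Omega=\R^d$ or $\T^d$ with $d\in\{1,2,3\}$, and $\bar v=(v_1,\dots,v_d)$. Thus $d=3$ is the full problem, and $d=1$ describes planar flows. The density, bulk velocity, and temperature of $f(t,x,v)\geq0$ are determined by
\begin{align*}
\rho=\int_{\R^3}f\,dv,\qquad \rho U=\int_{\R^3}vf\,dv,\qquad 3\rho T=\int_{\R^3}|v-U|^2f\,dv.
\end{align*}
The local Maxwellian and the collision frequency are
\begin{align*}
\M(f)=\frac{\rho}{(2\pi T)^{3/2}}\exp\left(-\frac{|v-U|^2}{2T}\right),\qquad \nu_{\alpha,\beta}(f)=\rho^\alpha T^\beta,\qquad \alpha>0,\ \beta\geq0.
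\end{align*}
Both are set to zero where $\rho=0$. Where $\rho>0$, we have $T>0$ because $f$ is a function. The conservation laws and the H-theorem come from
\begin{align}\label{invariants}
\int_{\R^3}(1,v,|v|^2)(\M(f)-f)\,dv=0,\qquad \int_{\R^3}\M(f)\log\M(f)\,dv\leq\int_{\R^3}f\log f\,dv.
\end{align}

For a constant collision frequency, large bounded data give global bounded solutions \cite{PP,Mischler}. For $\nu=\rho^\alpha T^\beta$, Park and Yun \cite{PY} recently proved global well-posedness near vacuum. Our purpose is to obtain global well-posedness with no smallness assumption.

\subsection{Main results}
We use the following conventions.
\begin{itemize}
\item We write $D=\partial_t+\bar v\cdot\nabla_x$, $\jb{y}=(1+|y|^2)^{1/2}$, and $\sigma=3\alpha+2\beta$.
\item As in \cite{PY}, the weights are
\begin{align*}
w_a(v)=\jb{v}^a,\qquad W_a(t,x,v)=(1+|x-t\bar v|^2+|v|^2)^{a/2},
\end{align*}
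and $\|f\|_{w_a}=\|w_af\|_{L^\infty_{x,v}}$, $\|f\|_{W_a}=\|W_af\|_{L^\infty_{x,v}}$, $\|f\|_{L^1_2}=\|w_2f\|_{L^1_{x,v}}$. On the torus, $W_a$ means $w_a$ and $\jb{x}$ means $1$.
\item We always assume that
\begin{align}\label{data}
q>\max\left(5,3+\frac{2\beta}{\alpha}\right),\qquad f_0\geq0,\qquad \|f_0\|_{w_q}+\iint W_2(0)f_0\,dxdv\leq R_0,
\end{align}
where $R_0$ is an arbitrary finite number.
\item Constants $c,C>0$ may depend on $d$ and on the exponents in use. Other dependence is indicated.
\end{itemize}

\begin{definition}
A mild solution on $[0,t_*)$ is a nonnegative $f\in C([0,t_*);L^1_2)$ such that $\|f(t)\|_{w_q}$ is locally bounded on $[0,t_*)$ and, for each $t$ and almost every $(x,v)$,
\begin{align*}
f(t,x,v)=f_0(x-t\bar v,v)+\int_0^t\big[\nu_{\alpha,\beta}(f)(\M(f)-f)\big](s,x-(t-s)\bar v,v)\,ds.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{data} and
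\begin{align}\label{range}
0<\alpha\leq\frac1d,\qquad \frac d2\alpha\leq\beta\leq\frac{d+2}{2}\alpha,\qquad (\alpha,\beta)\neq\left(\frac1d,\frac{d+2}{2d}\right).
\end{align}
If $\Omega=\T^d$, assume also $\beta\leq\alpha$. Then \eqref{BGK} has a mild solution on $[0,\infty)$. Every mild solution conserves mass, momentum, and energy, has nonincreasing entropy, and satisfies
\begin{align}\label{main bound}
\|f(t)\|_{w_q}+\|\nu_{\alpha,\beta}(f)(t)\|_{L^\infty_x}\leq C_{R_0,t_1}\qquad(t\leq t_1<\infty).
\end{align}
The mild solution is unique in each of the following cases.
\begin{itemize}
\item $(U_1)$: $\sigma\geq2$ and $q\geq3+2(1+\beta)/\alpha$.
\item $(U_2)$: $\sigma<2$, $q\geq4/\alpha$, $\|f_0\|_{W_q}<\infty$, and $f_0\geq c_0\jb{x}^{-q}$ for $|v|\leq1$, with some $c_0>0$.
\end{itemize}
In case $(U_1)$, two solutions whose data satisfy \eqref{data} obey
\begin{align*}
\|f(t)-g(t)\|_{L^1_2}\leq C_{R_0,t_1}\|f_0-g_0\|_{L^1_2}\qquad(t\leq t_1).
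\end{align*}
\end{theorem}

The inequality $\sigma\geq2$ is automatic when $\alpha=1/d$. Hence the following models are globally well-posed for large data, with vacuum allowed:
\begin{align*}
&\nu=\rho^{1/3}T^\beta\ \text{ on }\R^3\quad(\tfrac12\leq\beta<\tfrac56),&&\nu=\rho^{1/2}T^\beta\ \text{ on }\R^2\quad(\tfrac12\leq\beta<1),\\
&\nu=\rho T^\beta\ \text{ on }\R\quad(\tfrac12\leq\beta<\tfrac32),&&\nu=\rho T^\beta\ \text{ on }\T\quad(\tfrac12\leq\beta\leq1).
\end{align*}
The second line contains the hard-sphere law $\rho T^{1/2}$ and the constant-viscosity law $\rho T$. A constant factor in $\nu$ can be absorbed into $f$, so the theorem holds at every Knudsen number.

In three dimensions we also determine the long-time behavior.

\begin{theorem}\label{thm:scatter}
Let $\Omega=\R^3$, and assume \eqref{data}, \eqref{range}, and $\|f_0\|_{W_q}\leq R_0$. Suppose that $\beta>1/2$ or $(\alpha,\beta)=(1/3,1/2)$; this holds whenever $\sigma\geq2$. Then every global mild solution satisfies, for all $t\geq0$,
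\begin{align*}
\|f(t)\|_{W_q}\leq C_{R_0},\qquad \rho(t,x)\leq C_{R_0}\jb{t}^{-3},\qquad \nu_{\alpha,\beta}(f)(t,x)\leq C_{R_0}\jb{t}^{-\sigma}.
\end{align*}
Moreover, there is $f_+(x,v)\geq0$ such that
\begin{align*}
\|f(t)-f_+(x-tv,v)\|_{W_q}+\|f(t)-f_+(x-tv,v)\|_{L^1_2}\leq C_{R_0}\jb{t}^{1-\sigma}.
\end{align*}
\end{theorem}

The rates for $\rho$ and $\nu$ are attained by the solution $e^{-|x-tv|^2-|v|^2}$.

Scaling explains the range \eqref{range}. On $\R^d$, the map
\begin{align*}
f\mapsto(\epsilon u^\sigma)^{-1/\alpha}f\left(\frac t\epsilon,\frac{x}{\epsilon u},\frac vu\right),\qquad \epsilon,u>0,
\end{align*}
preserves \eqref{BGK}. It multiplies the mass by $\epsilon^{d-1/\alpha}u^{-\zeta}$ and the energy by $\epsilon^{d-1/\alpha}u^{2-\zeta}$, where $\zeta=2\beta/\alpha-d$. Call the equation supercritical if the time scale $\epsilon$ and both of these factors can be sent to zero together. This happens exactly when $\alpha>1/d$ or $\zeta\notin[0,2]$. Thus \eqref{range} contains every pair that is not supercritical, except the energy-critical endpoint $\alpha=1/d$, $\zeta=2$.

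We do not settle the large-data problem at that endpoint or for supercritical exponents. The latter include $\alpha=1$ when $d\geq2$, and $\nu=\rho$ when $d=1$. The exponents of \cite{PY} are supercritical as well. For them, our method shows that a singularity must concentrate a fixed amount of a critical norm.

\begin{theorem}\label{thm:super}
Let $\Omega=\R^3$, and assume \eqref{data} with
\begin{align*}
\frac13<\alpha\leq1,\quad 0\leq\beta\leq1,\quad\sigma\geq2,\quad q>\max\left(3+\frac{2(1+\beta)}{\alpha},3+\frac{6\beta}{3\alpha-1}\right).
\end{align*}
Then \eqref{BGK} has a unique maximal mild solution, on an interval $[0,t_*)$. There are $\varepsilon_1,\varepsilon_2>0$, depending only on $\alpha,\beta,q$, with the following properties.
\begin{itemize}
\item If $t_*<\infty$, then for every $\lambda\geq1$,
\begin{align*}
\limsup_{t\uparrow t_*}\iint_{\{f+\jb{v}\geq\lambda\}}f^{3\alpha}\jb{v}^{3(\sigma-2)}\,dxdv\geq\varepsilon_1.
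\end{align*}
\item If $\iint w_2f_0\,(w_qf_0)^{3\alpha-1}\,dxdv\leq\varepsilon_2$, then $t_*=\infty$.
\end{itemize}
\end{theorem}

\subsection{Key challenges}
The estimate $\|\M(f)\|_{w_q}\leq C\|f\|_{w_q}$ of \cite{PP} holds only with $C>1$. It allows the solution to grow by a fixed factor at each collision, while the collision rate itself grows with the solution. Near vacuum, smallness and dispersion keep the number of collisions small. For large data, mass, energy, and entropy give no pointwise bound on $\nu$. We therefore count only those collisions that can increase the norm.

\noindent$\bullet$ \textbf{Growth requires a Maxwellian core.} For $1<p<\infty$, convexity gives
\begin{align*}
\frac{d}{dt}\|w_\ell f\|_{L^p_{x,v}}^p\leq\int\nu\left(\|w_\ell\M(f)\|_{L^p_v}^p-\|w_\ell f\|_{L^p_v}^p\right)dx.
\end{align*}
Where $f$ consists of thin beams, the second term dominates and collisions dissipate the norm. At the remaining points, we show that $f$ is comparable to $\rho T^{-3/2}$ on a fixed fraction of a velocity ball of radius $C\sqrt T$ (Lemma~\ref{lem:core}). At these points the temperature can be read off from a single dyadic level set of $f$.

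\noindent$\bullet$ \textbf{Dispersion of level sets.} Let $g$ be a smooth cutoff to such a level set. From the Strichartz estimate for free transport we derive (Lemma~\ref{lem:level})
\begin{align*}
\iint T^{2+\frac{3}{2d}}\,dxdt\leq C\sup_t\|g(t)\|_{L^1}^{1/d}\left(\|g(0)\|_{L^1}+\|Dg\|_{L^1_{t,x,v}}\right),
\end{align*}
where the integral is over the points whose core lies in that level set. The right side is linear in $Dg$. After summation over the levels, $Dg$ is controlled by the dissipation just described. The other factor involves only the size of the level set at a fixed time, which the conservation laws control. For $\alpha<1/d$, a positive power of the time step provides the smallness needed to close the estimate. For $\alpha=1/d$, smallness comes from the entropy and the energy, which leave little mass at high levels and high velocities.

Once the $L^p$ bound is known for large $p$, one velocity average of Duhamel's formula bounds $\nu$. The $L^\infty$ estimate then becomes linear.

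\subsection{Literature review}
For constant frequency, global weak solutions are due to Perthame \cite{Perthame}. Weighted $L^\infty$ bounds and uniqueness were obtained by Perthame and Pulvirenti \cite{PP} on the torus and by Mischler \cite{Mischler} in the whole space. Condition $(U_2)$ is in the spirit of those works. An $L^p$ theory was developed by Zhang and Hu \cite{ZH}.

For state-dependent frequencies, global well-posedness is known near a global Maxwellian \cite{Yun10}, for large amplitude with small relative entropy \cite{BKLY}, and near vacuum \cite{PY}. From \cite{PY} we take the weight $W_q$ and the observation that $\nu_{\alpha,\beta}\M$ is Lipschitz up to vacuum when $\sigma\geq2$. The large-data results concern renormalized solutions. Choi and Song \cite{CS} construct them for $\nu=\rho$ in a slab, and \cite{PY} reports a construction by Yun \cite{Yun26} for a physical collision frequency. We know of no earlier theorem giving global boundedness or uniqueness for general large data with $\alpha>0$, in any dimension.

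The use of entropy to reduce a critical problem to one of small mass goes back to Crandall and Tartar for one-dimensional discrete velocity models; see \cite{Tartar}. For the Boltzmann equation in one space variable, Biryuk, Craig, and Panferov \cite{BCP} obtained large strong solutions for truncated kernels, and Zhu \cite{Zhu} has recently given pointwise bounds for hard spheres. Space-time estimates with the mass homogeneity $1+1/d$ appear in the work of Bony \cite{Bony} for $d=1$ and in Serre's compensated integrability \cite{Serre}. Kinetic Strichartz estimates are due to Castella and Perthame \cite{CP} and Keel and Tao \cite{KT}. Ars\'enio \cite{Arsenio} used dispersive estimates for the Boltzmann equation with small critical data. Finally, blow-up has recently been proved in three dimensions for the Landau and Boltzmann equations with very hard potentials \cite{BCGJVY,JSWZZ}.

\medskip
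Section~\ref{S2} contains the two lemmas described above. Section~\ref{S3} gives the local theory. The weighted $L^p$ and $L^\infty$ estimates are proved in Sections~\ref{S4} and~\ref{S5}, and the theorems are deduced in Section~\ref{S6}.

\section{A priori estimates}\label{S2}
We call a velocity weight admissible if it has the form
\begin{align*}
\omega(v)=(a^2+b^2|v-v_0|^2)^{1/2},\qquad a,b>0,\quad v_0\in\R^3.
\end{align*}
Such a weight is $b$-Lipschitz. The weight $w_1$ is admissible with $a=b=1$. On $\Omega=\R^3$, so is $W_1(t,x,\cdot)$, with
\begin{align}\label{W admissible}
a^2=1+\frac{|x|^2}{\jb{t}^2},\qquad b=\jb{t},\qquad v_0=\frac{tx}{\jb{t}^2}.
\end{align}
For $f=f(v)\geq0$ with $\rho>0$ and finite energy, set
\begin{align*}
V=\sqrt T,\qquad\theta=\frac{\rho}{V^3},\qquad\Lambda=\left(\omega(U)^2+3b^2T\right)^{1/2}.
\end{align*}
Then
\begin{align}\label{basic}
\int_{\R^3}\omega^2f\,dv=\rho\Lambda^2,\qquad V\leq\frac\Lambda b,\qquad\nu_{\alpha,\beta}(f)=\theta^\alpha V^\sigma.
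\end{align}
The constants in the next two statements do not depend on the admissible weight.

\begin{lemma}\label{lem:core}
Let $1<p\leq\infty$, $\ell>5-3/p$, and $K>0$. There is $C_0=C_0(p,\ell,K)\geq1$ such that, if
\begin{align*}
\|\omega^\ell f\|_{L^p_v}\leq K\theta V^{3/p}\Lambda^\ell,
\end{align*}
then the set
\begin{align*}
\left\{v:\ |v-U|\leq C_0V,\quad C_0^{-1}\theta\leq f(v)\leq C_0\theta,\quad C_0^{-1}\Lambda\leq\omega(v)\leq C_0\Lambda\right\}
\end{align*}
has measure at least $V^3/C_0$.
\end{lemma}
\begin{proof}
Replace $f(v)$ by $f(U+Vv)/\theta$ and $\omega(v)$ by $\omega(U+Vv)/\Lambda$, which is again admissible. We may thus assume
\begin{align*}
\int f\,dv=\int\omega^2f\,dv=1,\qquad\int|v|^2f\,dv=3,\qquad\omega(0)^2+3b^2=1,\qquad\|\omega^\ell f\|_{L^p}\leq K.
\end{align*}
We first show that, for some $c_1=c_1(p,\ell,K)>0$,
\begin{align}\label{core claim}
\int_{\{\omega\geq1/2\}}f\,dv\geq c_1.
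\end{align}
$\bullet$ \textbf{The case $b\leq1/10$.} Here $\omega(0)\geq9/10$, so $\omega\geq1/2$ on $\{|v|\leq3\}$. By Chebyshev's inequality, this ball carries mass at least $2/3$.

\noindent$\bullet$ \textbf{The case $b>1/10$.} Here $|\{\omega\leq y\}|\leq Cy^3$ for all $y>0$. Since $\ell>2+3/p'$, H\"older's inequality gives
\begin{align*}
\int_{\{\omega>R\}}\omega^2f\,dv\leq K\|\omega^{2-\ell}\one_{\{\omega>R\}}\|_{L^{p'}}\leq CKR^{2-\ell+3/p'}\leq\frac14
\end{align*}
for a suitable $R=R(p,\ell,K)\geq1$. The set $\{\omega<1/2\}$ contributes at most $1/4$ to $\int\omega^2f\,dv$. Hence $\{1/2\leq\omega\leq R\}$ contributes at least $1/2$, and it carries mass at least $1/(2R^2)$. This proves \eqref{core claim}.

Choose $R_1$ with $3/R_1^2\leq c_1/4$, and then $\eta>0$ with $\eta|B_{R_1}|\leq c_1/4$. Each of the sets $\{|v|>R_1\}$ and $\{|v|\leq R_1,\ f<\eta\}$ carries mass at most $c_1/4$. For $N=N(p,\ell,K)$ large, we also have
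\begin{align*}
\int_{\{\omega\geq1/2,\ f>N\}}f\,dv\leq N^{1-p}(2^\ell K)^p\leq\frac{c_1}{4};
\end{align*}
if $p=\infty$, this set is null for $N>2^\ell K$. Therefore $\{\omega\geq1/2,\ |v|\leq R_1,\ \eta\leq f\leq N\}$ carries mass at least $c_1/4$ and has measure at least $c_1/(4N)$. On this set $\omega\leq1+R_1$.
\end{proof}

The lemma contains the Maxwellian estimates of the type found in \cite{PP,ZH}.

\begin{corollary}\label{cor:Max}
For $1<p\leq\infty$ and $\ell>5-3/p$,
\begin{align*}
\|\omega^\ell\M(f)\|_{L^p_v}\leq C\theta V^{3/p}\Lambda^\ell\leq C\|\omega^\ell f\|_{L^p_v}.
\end{align*}
\end{corollary}
\begin{proof}
The first inequality follows from $\omega(U+Vz)\leq\Lambda(1+|z|)$. The second is immediate if the hypothesis of Lemma~\ref{lem:core} fails for $K=1$. Otherwise, restrict the norm to the set given by that lemma.
\end{proof}

Put $m=\max(2,2\beta/\alpha)$, so that $q>m+3$ by \eqref{data}. Jensen's inequality and \eqref{basic} give $\rho\Lambda^m\leq\int\omega^mf\,dv$. If $a\geq1$, then $\Lambda\geq1$, and we obtain
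\begin{align}\label{nu moment}
\nu_{\alpha,\beta}(f)\leq b^{-2\beta}\left(\int_{\R^3}\omega^mf\,dv\right)^\alpha.\qquad\text{In particular,}\quad\nu_{\alpha,\beta}(f)\leq C\|f\|_{w_q}^\alpha.
\end{align}

We turn to dispersion. For $F$ on $\R^d\times\R^d$, let $\mathcal RF(t,x)=\int_{\R^d}F(x-tu,u)\,du$. We use the Strichartz estimate
\begin{align*}
\|\mathcal RF\|_{L^{(d+2)/d}(\R^{1+d})}\leq C\|F\|_{L^{(d+2)/(d+1)}(\R^{2d})},\qquad d\geq1.
\end{align*}
This is a non-endpoint case of the estimates in \cite{CP,KT}; see \cite[(1.1)--(1.2)]{BBGL}. For a measurable set $F$, it reads
\begin{align}\label{Strichartz}
\iint(\mathcal R\one_F)^{1+2/d}\,dxdt\leq C|F|^{1+1/d}.
\end{align}

\begin{lemma}\label{lem:level}
Let $I=[t_0,t_1]$, and let $0\leq g\leq1$ be a function on $I\times\Omega\times\R^3$ that is absolutely continuous along almost every characteristic. Set
\begin{align*}
\mu=\sup_{t\in I}\|g(t)\|_{L^1_{x,v}},\qquad S=\|g(t_0)\|_{L^1_{x,v}}+\int_I\|Dg(t)\|_{L^1_{x,v}}dt,
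\end{align*}
and assume $S<\infty$. Let $V>0$ be a measurable function on $\mathcal B\subset I\times\Omega$, and let $C_0\geq1$. Suppose that, for $(t,x)\in\mathcal B$, the set $\{v:g(t,x,v)=1\}$ meets some ball of radius $C_0V$ in measure at least $V^3/C_0$. If $\Omega=\R^d$, then
\begin{align}\label{level}
\iint_{\mathcal B}V^{4+3/d}\,dxdt\leq C\mu^{1/d}S,
\end{align}
where $C$ depends only on $d$ and $C_0$. If $\Omega=\T^d$ and $g=0$ for $|v|>N$, the same holds with $S$ replaced by $S+N\int_I\|g(t)\|_{L^1_{x,v}}dt$.
\end{lemma}
\begin{proof}
$\bullet$ \textbf{A bound by $S^{1+1/d}$.} Let $\Omega=\R^d$, and define
\begin{align*}
G(x,v)=g(t_0,x+t_0\bar v,v)+\int_I|Dg|(t,x+t\bar v,v)\,dt,\qquad E=\{G\geq1\}.
\end{align*}
Then $|E|\leq S$ and $g(t,x,v)\leq G(x-t\bar v,v)$. Up to a null set, $g(t,x,v)=1$ therefore implies $(x-t\bar v,v)\in E$. For $d=3$ this gives $V^3\leq C_0\mathcal R\one_E$ on $\mathcal B$, and \eqref{Strichartz} yields
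\begin{align}\label{level 0}
\iint_{\mathcal B}V^{4+3/d}\,dxdt\leq CS^{1+1/d}.
\end{align}

For $d<3$, write $v=(\bar v,v')$ and $e(x,\bar v)=\int\one_E\,dv'$. Consider a subset of a ball of radius $C_0V$ with measure at least $V^3/C_0$. Its projection on the $\bar v$ variables has measure at most $CV^d$, and each fiber has measure at most $CV^{3-d}$. For small $c$, fibers of measure less than $cV^{3-d}$ account for at most half of the set. The other fibers then lie over a set of measure at least $c'V^d$. With $F_i=\{e\geq c2^{i(3-d)}\}$, $i\in\mathbb Z$, we conclude that
\begin{align*}
\mathcal R\one_{F_i}\geq c'V^d\quad\text{on }\mathcal B\cap\{2^i\leq V<2^{i+1}\}.
\end{align*}
Since $4+3/d=(d+2)+(3-d)(1+1/d)$, estimate \eqref{Strichartz} gives
\begin{align*}
\iint_{\mathcal B}V^{4+3/d}\,dxdt\leq C\sum_i\left(2^{i(3-d)}|F_i|\right)^{1+1/d}\leq C\Big(\sum_i2^{i(3-d)}|F_i|\Big)^{1+1/d}\leq C\|e\|_{L^1}^{1+1/d}.
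\end{align*}
As $\|e\|_{L^1}=|E|$, this is again \eqref{level 0}.

\noindent$\bullet$ \textbf{Subdivision in time.} Note that $\mu\leq S$. If $\mu=0$, then $\mathcal B$ is null. Otherwise, divide $I$ into at most $2S/\mu$ intervals $J$ such that $\int_J\|Dg\|_{L^1}dt\leq\mu$. By \eqref{level 0}, each of them contributes at most $C(2\mu)^{1+1/d}$. Summation gives \eqref{level}.

\noindent$\bullet$ \textbf{The torus.} Extend $g$ periodically. Take $\phi\in C^1_c(\R^d)$ with $0\leq\phi\leq1$ and $\phi=1$ on a period cell. Apply \eqref{level} to $\phi g$, with $\mathcal B$ lifted to that cell, and use $|D(\phi g)|\leq\phi|Dg|+N|\nabla\phi|g$.
\end{proof}

\section{Lipschitz property and local solutions}\label{S3}
In the next two statements, $\Lambda^2=1+|U|^2+3T$ corresponds to $\omega=w_1$. For $\delta\geq0$, define
\begin{align*}
\nu^\delta(f)=\nu_{\alpha,\beta}(f)\frac{T}{T+\delta\Lambda^4}.
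\end{align*}
Positive values of $\delta$ are needed only to construct solutions when $(U_1)$ fails. For $\delta=0$, the following computation is that of \cite[Proposition 4.1]{PY}.

\begin{lemma}\label{lem:Lip}
Let $f,g\geq0$ be functions of $v$, not both zero, with $w_qf,w_qg\leq R$. Let $L$ be the supremum of $\nu^\delta\Lambda^4/T$ over the functions $h=(1-z)f+zg$, $0<z<1$. Then
\begin{align*}
\int w_2\Big(|\nu^\delta(f)\M(f)-\nu^\delta(g)\M(g)|+|\nu^\delta(f)f-\nu^\delta(g)g|\Big)dv\leq CL\int w_2|f-g|\,dv.
\end{align*}
We have $L\leq CR^\alpha/\delta$ if $\delta>0$, and $L\leq CR^\alpha$ if $(U_1)$ holds.
\end{lemma}
\begin{proof}
All fields are those of $h$, and a dot denotes $\partial_z$. We have
\begin{align*}
\dot\rho=\int\dot h\,dv,\qquad\rho\dot U=\int(v-U)\dot h\,dv,\qquad3\rho\dot T=\int(|v-U|^2-3T)\dot h\,dv.
\end{align*}
Since $T+|v-U|^2\leq2\Lambda^2w_2$, it follows that
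\begin{align*}
\Gamma:=\frac{|\dot\rho|}{\rho}+\frac{|\dot U|}{V}+\frac{|\dot T|}{T}\leq\frac{C\Lambda^2}{\rho T}\int w_2|\dot h|\,dv.
\end{align*}
Logarithmic differentiation gives
\begin{align*}
|\dot\Lambda|\leq\Gamma\Lambda,\qquad|\dot\nu^\delta|\leq C\Gamma\nu^\delta,\qquad|\dot\M|\leq C\Gamma\left(1+\frac{|v-U|^2}{T}\right)\M.
\end{align*}
Consequently,
\begin{align*}
\int w_2\left(|\partial_z(\nu^\delta\M)|+|\partial_z(\nu^\delta h)|\right)dv\leq C\nu^\delta\left(\Gamma\rho\Lambda^2+\int w_2|\dot h|\,dv\right)\leq C\frac{\nu^\delta\Lambda^4}{T}\int w_2|\dot h|\,dv.
\end{align*}
Both $\nu^\delta\M$ and $\nu^\delta h$ are continuous up to $z=0,1$. Indeed, if $f=0$ for example, both are proportional to $z^{1+\alpha}$. Integration in $z$ proves the inequality.

If $\delta>0$, then $\nu^\delta\Lambda^4/T\leq\nu_{\alpha,\beta}/\delta$, and \eqref{nu moment} applies. Under $(U_1)$ we have $\sigma\geq2$ and $\sigma+2\leq q\alpha$. Hence Corollary~\ref{cor:Max} with $p=\infty$ gives
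\begin{align*}
\frac{\nu_{\alpha,\beta}\Lambda^4}{T}=\theta^\alpha V^{\sigma-2}\Lambda^4\leq(\theta\Lambda^q)^\alpha\leq CR^\alpha.
\end{align*}
\end{proof}

\begin{proposition}\label{prop:local}
Let $\delta>0$, or let $\delta=0$ and assume $(U_1)$. Then $Df=\nu^\delta(f)(\M(f)-f)$, $f(0)=f_0$, has a unique maximal mild solution on an interval $[0,t_*)$. If $t_*<\infty$, then $\sup_{t<t_*}\|f(t)\|_{w_q}=\infty$.
\end{proposition}
\begin{proof}
Let $\|f_0\|_{w_q}\leq R$, and consider the closed set
\begin{align*}
\mathcal S=\Big\{f\in C([0,t_1];L^1_2):\ f\geq0,\ \sup_t\|f(t)\|_{w_q}\leq2R\Big\}.
\end{align*}
By \eqref{nu moment}, $\nu^\delta\leq\bar\nu:=CR^\alpha$ on $\mathcal S$. For $f\in\mathcal S$, let $g=\Psi f$ solve
\begin{align*}
Dg+\bar\nu g=\nu^\delta(f)\M(f)+(\bar\nu-\nu^\delta(f))f,\qquad g(0)=f_0.
\end{align*}
Then $g\geq0$, and $\|g(t)\|_{w_q}\leq R+CR^{1+\alpha}t$ by Corollary~\ref{cor:Max}. By Lemma~\ref{lem:Lip}, the source is a Lipschitz function of $f$ in $L^1_2$. Thus $\Psi$ is a contraction of $\mathcal S$ for some $t_1=t_1(R,\delta)>0$. Uniqueness follows from Lemma~\ref{lem:Lip} and Gronwall's inequality. Since the time step depends only on $R$ and $\delta$, the solution continues as long as $\|f(t)\|_{w_q}$ stays bounded.
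\end{proof}

Our a priori estimates use only an upper bound on the frequency. From here to the end of Section~\ref{S5}, $f$ is any mild solution on $[0,t_*)$ of
\begin{align}\label{general}
Df=\nu(\M(f)-f),\qquad0\leq\nu(t,x)\leq\nu_{\alpha,\beta}(f)(t,x),
\end{align}
with measurable $\nu$ and data satisfying \eqref{data}. By \eqref{nu moment} and Corollary~\ref{cor:Max}, the functions $\nu$ and $w_q\M(f)$ are bounded on compact time intervals. In particular, $f$ has a representative that is locally Lipschitz along almost every characteristic, and we may use the chain rule.

\begin{lemma}\label{lem:cons}
Mass, momentum, and energy are conserved, $\iint f\log f\,dxdv$ is nonincreasing, and
\begin{align}\label{entropy}
\sup_{t<t_*}\iint(W_2+\log_+f)f\,dxdv\leq\mathcal E,
\end{align}
where $\mathcal E$ depends only on $R_0$. If $\|f_0\|_{W_q}<\infty$, then $\|f(t)\|_{W_q}$ and $\|W_q(0)f(t)\|_{L^\infty}$ are locally bounded on $[0,t_*)$.
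\end{lemma}
\begin{proof}
The conservation laws follow from \eqref{invariants}. On $\R^d$, the function $\psi_n=|x|^2/(1+|x|^2/n)$ satisfies $|\nabla\psi_n|\leq2\sqrt{\psi_n}$, so
\begin{align*}
\frac{d}{dt}\iint\psi_nf\,dxdv\leq\iint(\psi_n+|v|^2)f\,dxdv.
\end{align*}
Letting $n\to\infty$ after Gronwall's inequality, we see that $\iint W_2f$ is locally bounded. It is then conserved, because $DW_2=0$ and $\int W_2(\M(f)-f)\,dv=0$ when $d=3$. For $d<3$ the function $|\bar v|^2$ is not a collision invariant, and we use instead
\begin{align}\label{virial}
\iint(\jb{x}^2+|v|^2)f(t)\,dxdv\leq C\jb{t}^2R_0,
\end{align}
which follows from $\frac{d}{dt}\iint|x|^2f\leq2(\iint|x|^2f)^{1/2}(\iint|v|^2f)^{1/2}$. Accordingly, \emph{when $\Omega=\R$ or $\R^2$, the bound \eqref{entropy} is asserted only for $t\leq t_1<\infty$, with $\mathcal E$ depending on $R_0$ and $t_1$}. This is all that will be used in those cases.

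For $0<\epsilon\leq1$, the function $\eta_\epsilon(y)=y\log(y+\epsilon)$ is convex. Hence
\begin{align*}
D\eta_\epsilon(f)\leq\nu\big(\eta_\epsilon(\M(f))-\eta_\epsilon(f)\big).
\end{align*}
The elementary inequality $y\log_-y\leq W_2y+e^{-W_2}$ shows that $f|\log f|$ and $\M(f)|\log\M(f)|$ are integrable, locally uniformly in time. We integrate, let $\epsilon\to0$ by dominated convergence, and use \eqref{invariants}. This gives the monotonicity of the entropy. The same elementary inequality then gives \eqref{entropy}.

For the last assertion, let $\Omega=\R^d$ and $\omega_n=(1+\min(|x|,n)^2+|v|^2)^{1/2}$. This weight is admissible for each $x$, and $\omega_n(x,v)\leq(1+s)\omega_n(x-s\bar v,v)$ for $s\geq0$. The function $y_n(t)=\|\omega_n^qf(t)\|_{L^\infty}$ is locally bounded. Duhamel's formula and Corollary~\ref{cor:Max} give
\begin{align*}
y_n(t)\leq(1+t)^q\left(\|f_0\|_{W_q}+C\int_0^t\|\nu(s)\|_{L^\infty}y_n(s)\,ds\right).
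\end{align*}
Apply Gronwall's inequality, let $n\to\infty$, and use $W_1(t)\leq(1+t)W_1(0)$.
\end{proof}

\section{Weighted $L^p$ estimates}\label{S4}
In this section and the next, the exponents are those of Theorem~\ref{thm:main} or Theorem~\ref{thm:super}. We treat two weights together.
\begin{itemize}
\item Case (w): $\omega=w_1$ and $b=1$.
\item Case (W): $\Omega=\R^3$, $\|f_0\|_{W_q}\leq R_0$, $\omega=W_1$, and $b=\jb{t}$.
\end{itemize}
In both cases $\omega$ is admissible, $\omega\geq1$, $D\omega=0$, and $\iint\omega^2f\,dxdv\leq R_0$. For $1<p<\infty$, set
\begin{align*}
\ell=q-\frac{q-2}{p},\qquad X(t)=\iint(\omega^\ell f)^p\,dxdv=\iint\omega^2f\,(\omega^qf)^{p-1}\,dxdv.
\end{align*}
Then $\ell>5-3/p$ because $q>5$. Moreover, $X(0)\leq R_0^p$, and $X$ is locally bounded by Lemma~\ref{lem:cons}. Define
\begin{align*}
\kappa=\min(1,d\alpha),\qquad\gamma=\sigma-\kappa\left(1+\frac3d\right).
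\end{align*}
Thus $\gamma=2\beta-d\alpha\geq0$ in Theorem~\ref{thm:main}, and $\gamma=\sigma-2\geq0$ in Theorem~\ref{thm:super}. For a time interval $I$ and $\lambda\geq1$, let
\begin{align*}
\tau(I)=\|b^{-\gamma}\|_{L^{1/(1-\kappa)}(I)},\qquad\mathcal K_\lambda(t)=\big\|f^\alpha\omega^\gamma\one_{\{f+\omega\geq\lambda\}}\big\|_{L^{d/\kappa}_{x,v}},
\end{align*}
where $1/(1-\kappa)=\infty$ if $\kappa=1$. The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:key}
There is $\varepsilon_0=\varepsilon_0(d,\alpha,\beta,p,q)>0$ with the following property. If $I=[t_0,t_1]\subset[0,t_*)$ and $\tau(I)\sup_I\mathcal K_\lambda\leq\varepsilon_0$ for some $\lambda\geq1$, then
\begin{align*}
X(t)\leq2X(t_0)\exp\left(L\int_{t_0}^tb(s)^{-\sigma}ds\right),\qquad t\in I.
\end{align*}
The constant $L$ depends only on $\lambda$, $R_0$, and the exponents. If $\lambda=1$ and $\Omega=\R^d$, then $L=0$.
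\end{proposition}
\begin{proof}
$\bullet$ \textbf{Step 1: The set where growth can occur.} Let
\begin{align*}
A(t,x)=\int(\omega^\ell f)^p\,dv,\qquad B(t,x)=\int(\omega^\ell\M(f))^p\,dv,\qquad\mathcal A=\{(t,x)\in I\times\Omega:\ B>A/2\}.
\end{align*}
By Corollary~\ref{cor:Max},
\begin{align}\label{AB}
B\leq C\theta^pV^3\Lambda^{\ell p}\leq CA.
\end{align}
Convexity gives $D(f^p)\leq\nu(\M(f)^p-f^p)$. Also $B-A\leq-A/2+B\one_{\mathcal A}$. Multiplying by $\omega^{\ell p}$ and integrating, we obtain
\begin{align}\label{energy}
X(t_1)+\frac12\int_I\int_\Omega\nu A\,dxdt\leq X(t_0)+Z,\qquad Z:=\iint_{\mathcal A}\nu B\,dxdt.
\end{align}
All these terms are finite, since $\nu$ and $X$ are bounded on $I$.

\noindent$\bullet$ \textbf{Step 2: Dyadic level sets.} On $\mathcal A$ we have $\rho>0$ and $A\leq2B\leq C\theta^pV^3\Lambda^{\ell p}$. Thus Lemma~\ref{lem:core} applies at each point of $\mathcal A$, with a constant $C_0=C_0(p,q)$. For integers $k\in\mathbb Z$ and $j\geq0$, put
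\begin{align*}
\mathcal A_{kj}=\mathcal A\cap\{2^k\leq\theta<2^{k+1},\ 2^j\leq\Lambda<2^{j+1}\},\qquad c_{kj}=2^{(k+j\ell)p}.
\end{align*}
These sets partition $\mathcal A$, because $\Lambda\geq1$. Choose $\chi\in C^1$ with $0\leq\chi\leq1$, equal to $1$ on $[1/C_0,2C_0]$ and supported in $[1/(2C_0),4C_0]$. Define
\begin{align*}
g_{kj}=\chi(2^{-k}f)\chi(2^{-j}\omega),\qquad E_{kj}=\{(t,x,v):\ 2^{-k}f,\ 2^{-j}\omega\in\operatorname{supp}\chi\}.
\end{align*}
By Lemma~\ref{lem:core}, the function $g_{kj}$ satisfies the geometric hypothesis of Lemma~\ref{lem:level} with $\mathcal B=\mathcal A_{kj}$ and $V=\sqrt T$. Let $\mu_{kj}$ and $S_{kj}$ be the corresponding quantities in that lemma.

The sets $E_{kj}$ have bounded overlap, and
\begin{align*}
|Dg_{kj}|\leq C2^{-k}\nu(\M(f)+f)\one_{E_{kj}}.
\end{align*}
Therefore
\begin{align*}
\sum_{k,j}c_{kj}g_{kj}\leq C(\omega^\ell f)^p,\qquad\sum_{k,j}c_{kj}|Dg_{kj}|\leq C\nu\omega^{\ell p}f^{p-1}(\M(f)+f).
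\end{align*}
By Young's inequality and \eqref{AB}, the velocity integral of the last expression is at most $C\nu A$. Together with \eqref{energy}, this gives
\begin{align}\label{sum S}
\sum_{k,j}c_{kj}\|g_{kj}(t)\|_{L^1}\leq CX(t),\qquad\sum_{k,j}c_{kj}S_{kj}\leq C(X(t_0)+Z).
\end{align}

\noindent$\bullet$ \textbf{Step 3: Collisions on one level set.} Let $Z_{kj}=\iint_{\mathcal A_{kj}}\nu B\,dxdt$. The definition of $\gamma$ means that
\begin{align*}
V^{3+\sigma}=V^\gamma(V^{4+3/d})^\kappa(V^3)^{1-\kappa}.
\end{align*}
Since $\gamma\geq0$, it follows from \eqref{basic} and \eqref{AB} that
\begin{align}\label{Zkj 0}
Z_{kj}\leq Cc_{kj}2^{k\alpha+j\gamma}\iint_{\mathcal A_{kj}}b^{-\gamma}(V^{4+3/d})^\kappa(V^3)^{1-\kappa}\,dxdt.
\end{align}
For each $t\in I$, Lemma~\ref{lem:core} gives
\begin{align}\label{slice}
\int_\Omega\one_{\mathcal A_{kj}}V^3\,dx\leq C_0\|g_{kj}(t)\|_{L^1}\leq C_0S_{kj}.
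\end{align}
On $\R^d$, H\"older's inequality, Lemma~\ref{lem:level}, and \eqref{slice} bound the integral in \eqref{Zkj 0} by $C(\mu_{kj}^{1/d}S_{kj})^\kappa\tau(I)S_{kj}^{1-\kappa}$. Hence
\begin{align}\label{Zkj}
Z_{kj}\leq C\tau(I)\,\eta_{kj}\,c_{kj}S_{kj},\qquad\eta_{kj}:=2^{k\alpha+j\gamma}\mu_{kj}^{\kappa/d}.
\end{align}

On $\T^d$ we have $b=1$, $\kappa=d\alpha$, and $g_{kj}=0$ for $|v|>4C_02^j$. Let $Q_{kj}=\int_I\|g_{kj}\|_{L^1}dt\leq|I|S_{kj}$. The integral in \eqref{Zkj 0} is now at most
\begin{align*}
C\mu_{kj}^{\kappa/d}(S_{kj}+2^jQ_{kj})^\kappa Q_{kj}^{1-\kappa}\leq C\mu_{kj}^{\kappa/d}\left(\tau(I)S_{kj}+2^{j\kappa}Q_{kj}\right).
\end{align*}
Thus \eqref{Zkj} holds with the additional term $C2^{j\kappa}\eta_{kj}c_{kj}Q_{kj}$. Since $\beta\leq\alpha$, the conservation of mass and energy gives
\begin{align*}
2^{j\kappa}\eta_{kj}=\left(2^{k+2j\beta/\alpha}\mu_{kj}\right)^\alpha\leq CR_0^\alpha.
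\end{align*}
By \eqref{sum S}, the additional terms sum to at most $CR_0^\alpha\int_IX\,dt$.

\noindent$\bullet$ \textbf{Step 4: Summation.} Call $(k,j)$ high if $\lambda=1$ or $\max(2^k,2^j)\geq2C_0\lambda$, and low otherwise. For a high pair we have $E_{kj}\subset\{f+\omega\geq\lambda\}$, and so $\eta_{kj}\leq C\sup_I\mathcal K_\lambda$. For a low pair we have $\theta,\Lambda\leq4C_0\lambda$ on $\mathcal A_{kj}$, and so $\nu\leq C\lambda^{\alpha+\sigma}b^{-\sigma}$ there. By \eqref{AB}, the low pairs together contribute at most $C\lambda^{\alpha+\sigma}\int_Ib^{-\sigma}X\,dt$ to $Z$. Summing \eqref{Zkj} over the high pairs and using \eqref{sum S}, we find
\begin{align*}
Z\leq C_1\varepsilon_0(X(t_0)+Z)+\frac L2\int_Ib^{-\sigma}X\,dt.
\end{align*}
Here $C_1$ depends only on $d$ and the exponents, and $L$ is as in the statement. Take $\varepsilon_0=1/(2C_1)$, absorb $Z$, and return to \eqref{energy}:
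\begin{align*}
X(t_1)\leq2X(t_0)+L\int_{t_0}^{t_1}b^{-\sigma}X\,dt.
\end{align*}
The hypothesis also holds on $[t_0,t]$ for each $t\in I$. Gronwall's inequality finishes the proof.
\end{proof}

In the range \eqref{range}, the hypothesis of Proposition~\ref{prop:key} can be verified for data of any size.

\begin{corollary}\label{cor:Lp}
Under the assumptions of Theorem~\ref{thm:main}, in case (w), we have $X(t)\leq C_{R_0,t_1}$ for $t<t_*$, $t\leq t_1<\infty$. Under the assumptions of Theorem~\ref{thm:scatter}, in case (W), we have $X(t)\leq C_{R_0}$ for all $t<t_*$.
\end{corollary}
\begin{proof}
Here $\kappa=d\alpha$ and
\begin{align*}
\mathcal K_\lambda(t)^{1/\alpha}=\iint_{\{f+\omega\geq\lambda\}}\omega^\zeta f\,dxdv,\qquad\zeta=\frac{2\beta}{\alpha}-d\in[0,2].
\end{align*}
$\bullet$ \textbf{The subcritical case $\alpha<1/d$.} We take $\lambda=1$ and use $\mathcal K_1\leq R_0^\alpha$. In case (w), $\tau(I)=|I|^{1-d\alpha}$. Thus Proposition~\ref{prop:key} applies on all intervals of a fixed length depending on $R_0$, and we iterate it. In case (W),
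\begin{align*}
\tau(I)=\left(\int_I\jb{t}^{-\frac{2\beta-3\alpha}{1-3\alpha}}dt\right)^{1-3\alpha}.
\end{align*}
The integral over $[0,\infty)$ converges because $\beta>1/2$. Hence the half-line splits into at most $C_{R_0}$ intervals with $\tau(I)R_0^\alpha\leq\varepsilon_0$. On each of them, $X$ at most doubles.

\noindent$\bullet$ \textbf{The critical case $\alpha=1/d$.} Now $\tau(I)\leq1$ and $\zeta<2$. Let $\lambda>N+1$. We separate the regions $\omega>N$ and $\omega\leq N$, and use \eqref{entropy}:
\begin{align*}
\mathcal K_\lambda(t)^{1/\alpha}\leq\mathcal E\left(N^{\zeta-2}+\frac{N^\zeta}{\log(\lambda-N)}\right).
\end{align*}
Choose first $N$ and then $\lambda$, in terms of $\mathcal E$, so that $\mathcal K_\lambda\leq\varepsilon_0$. Proposition~\ref{prop:key} then applies with $t_0=0$, which proves the claim in case (w). In case (W), $\mathcal E$ does not depend on time, and $\int_0^\infty b^{-\sigma}dt<\infty$ because $\sigma\geq2$. The bound is therefore uniform.
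\end{proof}

\section{Weighted $L^\infty$ estimates}\label{S5}
We now fix $p$ so large that $P=p/(1+\alpha)$ satisfies
\begin{align}\label{p large}
P>3,\qquad\frac3P<\sigma,\qquad(1+\alpha)\ell\geq q+\sigma,\qquad\text{and}\quad\frac3P<\sigma-1\ \text{ if }\sigma>1.
\end{align}
This is possible because $\ell\to q$ as $p\to\infty$, and $q\alpha>\sigma$ by \eqref{data}.

\begin{proposition}\label{prop:Linfty}
Assume \eqref{p large}.
\begin{itemize}
\item In case (w), suppose that $X\leq X_1$ on $[0,t_*)\cap[0,t_1]$, where $t_1<\infty$. Then $\|f(t)\|_{w_q}\leq C_{R_0,X_1,t_1}$ on this interval.
\item In case (W), suppose that $\sigma>1$ and $X\leq X_1$ on $[0,t_*)$. Then, on this interval,
\begin{align*}
\|f(t)\|_{W_q}+\jb{t}^3\|\rho(t)\|_{L^\infty}+\jb{t}^\sigma\|\nu_{\alpha,\beta}(f)(t)\|_{L^\infty}\leq C_{R_0,X_1}.
\end{align*}
\end{itemize}
\end{proposition}
\begin{proof}
Constants in this proof may depend on $R_0$ and $X_1$. Duhamel's formula, Corollary~\ref{cor:Max}, and Gronwall's inequality give
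\begin{align}\label{Gronwall}
\|\omega^qf(t)\|_{L^\infty}\leq R_0\exp\left(C\int_0^t\|\nu(s)\|_{L^\infty}ds\right).
\end{align}
In view of \eqref{nu moment}, it remains to estimate $\int\omega^mf\,dv$.

Let $h(t,x)=\nu\|\omega^q\M(f)\|_{L^\infty_v}$. From Corollary~\ref{cor:Max}, \eqref{AB}, \eqref{basic}, and \eqref{p large}, we obtain
\begin{align*}
h\leq C\theta^{1+\alpha}V^\sigma\Lambda^q\leq CA^{1/P}V^{\sigma-3/P}\Lambda^{q-(1+\alpha)\ell}\leq Cb^{-\sigma+3/P}A^{1/P}.
\end{align*}
Thus
\begin{align}\label{h bound}
\|h(t)\|_{L^P_x}\leq Cb(t)^{-\sigma+3/P}.
\end{align}
Since $D\omega=0$, Duhamel's formula without the loss term yields
\begin{align}\label{moment Duhamel}
\int\omega^mf\,dv\leq R_0\int\omega^{m-q}\,dv+\int_0^t\int h(s,x-(t-s)\bar v)\,\omega^{m-q}\,dvds,
\end{align}
where $\omega$ and $f$ are evaluated at $(t,x,v)$. Recall that $q-m>3$.

\noindent$\bullet$ \textbf{Case (w).} Let $Q\subset\R^3$ be a unit lattice cube. H\"older's inequality and a change of variables give, on both $\R^d$ and $\T^d$,
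\begin{align*}
\int_Qh(s,x-(t-s)\bar v)\,dv\leq C\left(1+\frac{1}{t-s}\right)^{d/P}\|h(s)\|_{L^P_x}.
\end{align*}
The sum of $\sup_Qw_{m-q}$ over these cubes is finite, and $d/P<1$. Hence \eqref{h bound} and \eqref{moment Duhamel} bound $\int w_mf\,dv$ for $t\leq t_1$. We conclude by \eqref{nu moment} and \eqref{Gronwall}.

\noindent$\bullet$ \textbf{Case (W).} By \eqref{W admissible}, $\|\omega^{m-q}\|_{L^r_v}\leq C\jb{t}^{-3/r}$ for $r=1$ and $r=P'$. H\"older's inequality in \eqref{moment Duhamel} gives
\begin{align*}
\int W_mf\,dv\leq C\jb{t}^{-3}+C\jb{t}^{-3+3/P}\int_0^t(t-s)^{-3/P}\jb{s}^{-\sigma+3/P}\,ds.
\end{align*}
The last integral is bounded for $t\leq1$. For $t\geq1$, we split it at $s=t/2$ and use $\sigma-3/P>1$. The two parts are at most $Ct^{-3/P}$ and $Ct^{1-\sigma}\leq Ct^{-3/P}$. Therefore
\begin{align*}
\rho\leq\int W_mf\,dv\leq C\jb{t}^{-3}.
\end{align*}
Now \eqref{nu moment} gives $\nu_{\alpha,\beta}(f)\leq C\jb{t}^{-2\beta-3\alpha}=C\jb{t}^{-\sigma}$. This is integrable in time, so \eqref{Gronwall} bounds $\|f(t)\|_{W_q}$ uniformly.
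\end{proof}

\section{Proofs of the main theorems}\label{S6}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:Lp}, Proposition~\ref{prop:Linfty}, and \eqref{nu moment}, every mild solution of \eqref{general} satisfies \eqref{main bound}, with a constant independent of $\nu$ and $t_*$. The conservation laws and the entropy inequality are in Lemma~\ref{lem:cons}.

\noindent$\bullet$ \textbf{Well-posedness under $(U_1)$.} By \eqref{main bound}, the solution of Proposition~\ref{prop:local} with $\delta=0$ is global. For two solutions, Lemma~\ref{lem:Lip} gives
\begin{align}\label{stability}
\|(f-g)(t)\|_{L^1_2}\leq\|f_0-g_0\|_{L^1_2}+C_{R_0,t_1}\int_0^t\|(f-g)(s)\|_{L^1_2}\,ds,\qquad t\leq t_1.
\end{align}
Gronwall's inequality proves stability and uniqueness.

\noindent$\bullet$ \textbf{Existence in general.} For $\delta>0$, let $f_\delta$ be the solution of Proposition~\ref{prop:local}. It solves \eqref{general}, so it is global and satisfies \eqref{main bound} uniformly in $\delta$. On bounded time intervals we thus have
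\begin{align*}
f_\delta+\M(f_\delta)+|Df_\delta|\leq C_{R_0,t_1}\jb{v}^{-q}.
\end{align*}
Along a sequence $\delta\to0$, the functions $f_\delta$ converge weakly-$*$ in $L^\infty$, locally in time, to some $f\geq0$. The limit obeys the same pointwise bound, and $\|f(t)\|_{L^1_2}\leq R_0$ for almost every $t$.

We use the averaging lemma of \cite{GLPS}: if $g_n$ and $(\partial_t+u\cdot\nabla_x)g_n$ are bounded in $L^2_{\rm loc}$ and supported in a fixed bounded set of $u\in\R^d$, then $\int g_n\,du$ is relatively compact in $L^2_{\rm loc}$. Apply it to $\varphi(v)f_\delta$ with $\varphi\in C_c(\R^3)$, after integrating in $v_{d+1},\dots,v_3$ if $d<3$. Since $q>5$, the velocity tails are uniformly small. Along a subsequence, we obtain
\begin{align*}
\int(1,v,|v|^2)f_\delta\,dv\to\int(1,v,|v|^2)f\,dv\quad\text{for almost every }(t,x).
\end{align*}
Where the density of $f$ is positive, so is its temperature. There $\nu^\delta(f_\delta)\to\nu_{\alpha,\beta}(f)$ and $\M(f_\delta)\to\M(f)$. Next, the fields of $f_\delta$ satisfy $\rho V^{q-3}\leq\theta\Lambda^q\leq C_{R_0,t_1}$, so that
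\begin{align*}
\nu^\delta(f_\delta)\leq C_{R_0,t_1}\,\rho_{f_\delta}^{\alpha-\frac{2\beta}{q-3}}.
\end{align*}
The exponent is positive. Hence $\nu^\delta(f_\delta)\to0$ where the density of $f$ vanishes.

Thus $\nu^\delta(f_\delta)$ and $\nu^\delta(f_\delta)\M(f_\delta)$ converge boundedly and almost everywhere to $\nu_{\alpha,\beta}(f)$ and $\nu_{\alpha,\beta}(f)\M(f)$. The loss terms then converge weakly to $\nu_{\alpha,\beta}(f)f$. It follows that $f$ solves \eqref{BGK} in distributions, with datum $f_0$ and right side in $L^\infty_{\rm loc}([0,\infty);L^1_2)$. It is therefore given by Duhamel's formula and belongs to $C([0,\infty);L^1_2)$.

\noindent$\bullet$ \textbf{Uniqueness under $(U_2)$.} Let $f,g$ be mild solutions with datum $f_0$, and let $t\leq t_1$. Constants may now depend on $f_0$ and $t_1$. Since the collision frequency is bounded, $f$ and $g$ are at least $cf_0(x-t\bar v,v)$. By Lemma~\ref{lem:cons}, they are at most $C/W_q(0)$. Any convex combination of them therefore has $\rho\geq c\jb{x}^{-q}$. It also has $\theta\leq C\jb{x}^{-q}$, by Corollary~\ref{cor:Max} with the admissible weight $W_1(0,x,\cdot)$. Hence $V^3=\rho/\theta\geq c$. With $\Lambda$ as in Lemma~\ref{lem:Lip}, the conditions $\sigma<2$ and $q\alpha\geq4$ give
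\begin{align*}
\frac{\nu_{\alpha,\beta}\Lambda^4}{T}=\theta^\alpha V^{\sigma-2}\Lambda^4\leq C(\theta\Lambda^q)^\alpha\leq C.
\end{align*}
Lemma~\ref{lem:Lip} again yields an inequality of the form \eqref{stability}, and so $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scatter}]
We have $\sigma>1$ because $\beta\geq1/2$. The first three estimates follow from case (W) of Corollary~\ref{cor:Lp} and Proposition~\ref{prop:Linfty}. Together with Corollary~\ref{cor:Max} and \eqref{invariants}, they give
\begin{align*}
\|Df(t)\|_{W_q}+\|Df(t)\|_{L^1_2}\leq C_{R_0}\jb{t}^{-\sigma}.
\end{align*}
Both norms are invariant under free transport. Hence $f(t,x+tv,v)$ converges, at the stated rate, to
\begin{align*}
f_+(x,v)=f_0(x,v)+\int_0^\infty(Df)(s,x+sv,v)\,ds.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Condition $(U_1)$ holds, so Proposition~\ref{prop:local} gives the maximal solution. We work in case (w). Here $\kappa=1$, $\tau(I)=1$, and
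\begin{align*}
\mathcal K_\lambda(t)^3=\iint_{\{f+\jb{v}\geq\lambda\}}f^{3\alpha}\jb{v}^{3(\sigma-2)}\,dxdv.
\end{align*}
Take $p$ as in \eqref{p large}, and put $\varepsilon_1=\varepsilon_0^3$. Suppose that $t_*<\infty$ and that the first assertion fails for some $\lambda$. Then $\mathcal K_\lambda\leq\varepsilon_0$ on some interval $[t_0,t_*)$. Proposition~\ref{prop:key} bounds $X$ on $[0,t_*)$, and Proposition~\ref{prop:Linfty} bounds $\|f(t)\|_{w_q}$. This contradicts Proposition~\ref{prop:local}.

For the second assertion, take $p=3\alpha$, and let $\varepsilon_0'$ be the corresponding constant in Proposition~\ref{prop:key}. The hypothesis reads $X(0)\leq\varepsilon_2$. The condition on $q$ implies
\begin{align*}
3(\sigma-2)=3(3\alpha-1)+6\beta-3\leq q(3\alpha-1)+2=\ell p,
\end{align*}
and so $\mathcal K_1^3\leq X$. The function $X$ is continuous, because $f\in C([0,t_*);L^1_2)$ and $\|f(t)\|_{w_q}$ is locally bounded. Choose $3\varepsilon_2=\min(\varepsilon_1,(\varepsilon_0')^3)$. On any interval $[0,t_1]$ where $X\leq3\varepsilon_2$, Proposition~\ref{prop:key} with $\lambda=1$ gives $X\leq2\varepsilon_2$. By continuity, $\mathcal K_1^3\leq2\varepsilon_2<\varepsilon_1$ on all of $[0,t_*)$. The first assertion then forces $t_*=\infty$.
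\end{proof}

\end{document}
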